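\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The refined Osserman--Schiffer inequality]{A short proof of the refined Osserman--Schiffer inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10, 53C42}
\keywords{Osserman--Schiffer inequality, Wirtinger inequality, minimal annulus, catenoid}

\begin{document}

\begin{abstract}
We give a short proof of the refined Osserman--Schiffer inequality for minimal annuli in $\R^n$, which is due to Lee and Yeon. The estimate for closed curves on which it rests follows from one integration by parts, the Cauchy--Schwarz inequality and the ordinary Wirtinger inequality. Fenchel's theorem is not needed, and no auxiliary function is constructed. We also recover both rigidity theorems of Lee and Yeon from a single classification lemma.
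\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Osserman and Schiffer \cite{OS} proved that if an annulus is mapped conformally onto a minimal surface in $\R^3$, then the length $L(t)$ of the image of the circle of radius $e^t$ satisfies $L''\geq L$. This was the main step in their proof of the isoperimetric inequality for doubly connected minimal surfaces. Their argument uses the Weierstrass representation in $\R^3$. Feinberg \cite{Feinberg} obtained the estimate in $\R^n$ with a smaller constant and conjectured that the sharp form holds there as well; see also \cite[Section~4]{Osserman}.

For embedded annuli in a slab of $\R^3$, Bernstein and Breiner \cite{BB} showed that the oval conjecture of Benguria and Loss \cite{BL} would improve the inequality by a term involving the second fundamental form. Recently Lee and Yeon \cite{LY} established the improved inequality unconditionally and in every codimension, which settled Feinberg's conjecture. The purpose of this note is to give a simpler proof of their theorem.

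We fix the notation as in \cite{LY}. Let $X$ be a conformal harmonic immersion of $\{r_1<|\zeta|<r_2\}\subset\C$ into $\R^n$, $n\geq3$. We write $\zeta=e^{t+i\theta}$ and regard $X$ as a map on $I\times\Sone$, where $I=(\log r_1,\log r_2)$ and $\Sone=\R/2\pi\mathbb Z$. With $\Delta=\partial_t^2+\partial_\theta^2$, the hypotheses are
\[
\Delta X=0,\qquad \langle X_t,X_\theta\rangle=0,\qquad \rho:=|X_t|=|X_\theta|>0.
\]
The vectors $\nu=X_t/\rho$ and $\tau=X_\theta/\rho$ form an orthonormal tangent frame. If $A$ is the second fundamental form, then $\rho^2A(\nu,\tau)$ is the normal component of $X_{t\theta}$. Put
\[
L(t)=\int_0^{2\pi}\rho\,d\theta,\qquad
\cR(t)=\int_0^{2\pi}\rho^3|A(\nu,\tau)|^2\,d\theta .
\]

\begin{thm}[{\cite{LY}}]\label{main}
For every $t\in I$,
\[
L''(t)\geq L(t)+\cR(t).
\]
\end{thm}

As in \cite{LY}, the theorem is reduced to the inequality
\begin{equation}\label{curve}
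\int_0^{2\pi}\frac{|\gamma''|^2}{|\gamma'|}\,d\theta\geq\int_0^{2\pi}|\gamma'|\,d\theta
\end{equation}
for regular closed curves $\gamma\colon\Sone\to\R^n$, and this is where the difficulty lies. We know of two earlier ways to obtain \eqref{curve}. Lee and Yeon construct a complex-valued antiperiodic function from the speed of $\gamma$ and its normalized integrated curvature. They apply the antiperiodic Wirtinger inequality to this function, and then compare the result with the left side of \eqref{curve} by the Fenchel--Borsuk theorem on total curvature. Alternatively, \eqref{curve} follows from the oval conjecture, of which Suragan \cite{Suragan} has recently given a proof. That proof combines Denzler's existence and regularity theory for minimizers with a comparison argument for ordinary differential equations.

Our proof of \eqref{curve} is the single chain of inequalities \eqref{chain} below, in which $\gamma''$ is paired with the position vector. It involves neither the curvature of $\gamma$ nor its total curvature. The tools are classical. Applying Wirtinger's inequality to the position vector in arclength goes back to Hurwitz \cite{Hurwitz}. Pairing the position vector with the curvature vector is the method of Reilly \cite{Reilly}, and for curves of constant speed \eqref{chain} is his argument; a similar pairing was recently used for Menger curvature in \cite{DS}. What we add is the observation that the method remains sharp for an arbitrary parametrization, provided that the integration by parts is done in $\theta$ and Wirtinger's inequality is applied in arclength. We also shorten the reduction to \eqref{curve} by computing $\Delta\rho$ in place of $\rho_{tt}$.

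The same proof leads quickly to the equality cases. The first result extends the rigidity statement of \cite{OS} to $\R^n$.

\begin{thm}[{\cite{LY}}]\label{rigid1}
We have $L''(t_0)=L(t_0)$ at some $t_0\in I$ if and only if $X$ parametrizes, in a one-to-one manner, a concentric planar annulus or a rotationally symmetric annulus in a catenoid. In that case $L''=L$ on all of $I$.
\end{thm}

For the refined inequality, consider the following maps on $\R\times\Sone$:
\begin{equation}\label{models}
\begin{aligned}
X_0&=(e^t\cos\theta,\ e^t\sin\theta),\\
X_{a,b,c}&=(a\cosh t\cos\theta,\ a\cosh t\sin\theta,\ b\sinh t\cos\theta,\ b\sinh t\sin\theta,\ ct),
\end{aligned}
\end{equation}
where $a>0$, $b,c\geq0$ and $a^2=b^2+c^2$. We view them as maps into $\R^n$, whenever they fit, by deleting or adding coordinates that vanish identically. A \emph{model annulus} is a surface congruent to the image of $J\times\Sone$ under one of these maps, for an open interval $J$. The map $X_0$ gives the concentric planar annuli. The map $X_{a,b,c}$ gives a catenoid if $b=0$, a Lagrangian catenoid if $c=0$, and a Hoffman--Osserman catenoid otherwise. As explained in \cite{LY}, these three types make up the circle-foliated family in the classification \cite[Proposition~6.6]{HO}. We shall use only the formulas \eqref{models}.

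\begin{thm}[{\cite{LY}}]\label{rigid2}
We have $L''=L+\cR$ at two distinct points of $I$ if and only if $X$ parametrizes a model annulus in a one-to-one manner. In that case $L''=L+\cR$ on all of $I$.
\end{thm}

No result of \cite{LY} is used in what follows.

\section{Proof of Theorem \ref{main}}\label{sec2}

We use Wirtinger's inequality in its usual form \cite[Theorem~258]{HLP}. If $f\colon\R\to\R^n$ is $C^1$ and $\ell$-periodic with mean zero, then
\begin{equation}\label{wirtinger}
\int_0^\ell|f|^2\,ds\leq\frac{\ell^2}{4\pi^2}\int_0^\ell|f'|^2\,ds,
\end{equation}
and equality forces $f(s)=U\cos(2\pi s/\ell)+V\sin(2\pi s/\ell)$ with $U,V\in\R^n$. Indeed, by Parseval's identity the right side exceeds the left by $\ell\sum_{k\neq0}(k^2-1)|f_k|^2$, where the $f_k$ are the Fourier coefficients of $f$.

\begin{lemma}\label{lem:curve}
Let $\gamma\colon\Sone\to\R^n$ be a $C^2$ curve with speed $\rho=|\gamma'|>0$ and length $\ell$. Then
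\[
\int_0^{2\pi}\frac{|\gamma''|^2}{\rho}\,d\theta\geq\ell.
\]
\end{lemma}

\begin{proof}
Translate $\gamma$ so that it has mean zero with respect to arclength $ds=\rho\,d\theta$. Since $|d\gamma/ds|=1$, inequality \eqref{wirtinger} gives $\int_0^{2\pi}|\gamma|^2\rho\,d\theta\leq\ell^3/4\pi^2$. We use Cauchy--Schwarz, integration by parts, Cauchy--Schwarz again, and this bound, in that order. With all integrals taken over $[0,2\pi]$ with respect to $d\theta$,
\begin{equation}\label{chain}
\frac{\ell^4}{4\pi^2}
\leq\Bigl(\int\rho^2\Bigr)^2
=\Bigl(\int\langle\gamma,\gamma''\rangle\Bigr)^2
\leq\int|\gamma|^2\rho\,\int\frac{|\gamma''|^2}{\rho}
\leq\frac{\ell^3}{4\pi^2}\int\frac{|\gamma''|^2}{\rho}.
\end{equation}
Now divide by $\ell^3/4\pi^2$.
\end{proof}

\begin{lemma}\label{lem:laplacian}
The conformal factor of $X$ satisfies
\[
\Delta\rho=\frac{|X_{\theta\theta}|^2}{\rho}+\rho^3|A(\nu,\tau)|^2.
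\]
\end{lemma}

\begin{proof}
The map $X_\theta$ is harmonic and $|X_\theta|=\rho$, so
\[
\rho\Delta\rho+\rho_t^2+\rho_\theta^2=\tfrac12\Delta|X_\theta|^2=|X_{\theta\theta}|^2+|X_{t\theta}|^2.
\]
Since $\langle X_{t\theta},\nu\rangle=\partial_\theta|X_t|$ and $\langle X_{t\theta},\tau\rangle=\partial_t|X_\theta|$, we have the orthogonal decomposition
\begin{equation}\label{mixed}
X_{t\theta}=\rho_\theta\,\nu+\rho_t\,\tau+\rho^2A(\nu,\tau).
\end{equation}
Substituting it above and cancelling $\rho_t^2+\rho_\theta^2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By periodicity, $\rho_{\theta\theta}$ has integral zero over $\Sone$. Hence Lemma~\ref{lem:laplacian}, followed by Lemma~\ref{lem:curve} for $\gamma=X(t,\cdot)$, gives
\begin{equation}\label{second}
L''(t)=\int_0^{2\pi}\Delta\rho\,d\theta
=\int_0^{2\pi}\frac{|X_{\theta\theta}|^2}{\rho}\,d\theta+\cR(t)
\geq L(t)+\cR(t).
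\end{equation}
This proves the theorem.
\end{proof}

\section{Equality cases}\label{sec3}

Call a curve $\gamma\colon\Sone\to\R^n$ \emph{round} if $\gamma=p+U\cos\theta+V\sin\theta$ for vectors $p,U,V$ with $U\perp V$ and $|U|=|V|>0$.

\begin{lemma}\label{lem:round}
For $t\in I$, we have $L''(t)=L(t)+\cR(t)$ if and only if the section $X(t,\cdot)$ is round.
\end{lemma}

\begin{proof}
By \eqref{second}, the equality holds exactly when every step of \eqref{chain} is an equality for the centered section $\gamma$. If so, the first step shows that $\rho$ is constant, so that $2\pi s/\ell=\theta$. The last step is then an equality in \eqref{wirtinger}, so $\gamma=U\cos\theta+V\sin\theta$. Constant speed forces $U\perp V$ and $|U|=|V|>0$. Conversely, a round curve has $|\gamma''|=\rho$, which gives equality in \eqref{second}.
\end{proof}

The map
\[
Y:=X_{\theta\theta\theta}+X_\theta
\]
is harmonic and vanishes on every round section. In both theorems we will show that $Y\equiv0$ and then apply the next lemma. Restricting the Fourier modes of $X$ in this way is also the approach of \cite{LY} to Theorem~\ref{rigid2}.

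\begin{lemma}\label{lem:models}
Suppose that $Y\equiv0$ and that one section of $X$ is round. Then, after an isometry of $\R^n$ and a substitution $t\mapsto\pm t+t_*$, the map $X$ is a restriction of one of the maps \eqref{models}.
\end{lemma}

\begin{proof}
Since $Y\equiv0$, each section is a trigonometric polynomial of degree at most one. Solving $\Delta X=0$ for its coefficients gives
\[
X=p+td+\Re\bigl(e^{i\theta}(e^tP+e^{-t}Q)\bigr),\qquad p,d\in\R^n,\quad P,Q\in\C^n.
\]
Put $\Phi=X_t-iX_\theta=d+\zeta P-\zeta^{-1}\overline Q$, and let a dot denote the complex bilinear product on $\C^n$. Conformality means that $\Phi\cdot\Phi=0$. Comparing powers of $\zeta$, we find
\begin{equation}\label{null}
P\cdot P=Q\cdot Q=d\cdot P=d\cdot Q=0,\qquad 2P\cdot\overline Q=|d|^2.
\end{equation}
Consequently
\[
2\rho^2=|\Phi|^2=|d|^2+e^{2t}|P|^2+e^{-2t}|Q|^2-2\Re(e^{2i\theta}P\cdot Q).
\]
On the round section this is independent of $\theta$, so $P\cdot Q=0$.

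Note that $Z\cdot Z=0$ says that $\Re Z$ and $\Im Z$ are orthogonal and of equal length. If one of $P,Q$ vanishes, then $d=0$ by \eqref{null}, and the other is nonzero because $\rho>0$. This gives the model $X_0$.

Otherwise, translate $t$ so that $|P|=|Q|$, and set $E=P+Q$ and $F=P-Q$. Then
\[
X=p+\cosh t\,\Re(e^{i\theta}E)+\sinh t\,\Re(e^{i\theta}F)+td.
\]
The relations above give $E\cdot E=F\cdot F=E\cdot F=d\cdot E=d\cdot F=0$. Also
\[
E\cdot\overline F=|P|^2-|Q|^2-2i\Im(P\cdot\overline Q)=0.
\]
Thus $\Re E$, $-\Im E$, $\Re F$, $-\Im F$, $d$ are mutually orthogonal, and their lengths have the form $a,a,b,b,c$. At $t=0$, the identity $|X_\theta|^2=|X_t|^2>0$ reads $a^2=b^2+c^2>0$. This gives the model $X_{a,b,c}$.
\end{proof}

The maps \eqref{models} are conformal harmonic immersions with round sections, by direct computation. They are also embeddings. For $X_{a,b,c}$, the first two coordinates determine $\theta$, and the others then determine $t$ because $(b,c)\neq(0,0)$. Hence the conclusion of Lemma~\ref{lem:models} implies that $X$ is a one-to-one parametrization of a model annulus.

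Conversely, such a parametrization differs from the corresponding map \eqref{models} by an isometry of $\R^n$ and a conformal or anticonformal diffeomorphism between concentric annuli. It is classical that the latter has the form
\begin{equation}\label{reparam}
(t,\theta)\mapsto(\pm t+t_*,\ \pm\theta+\theta_*).
\end{equation}

\begin{proof}[Proof of Theorem \ref{rigid1}]
Suppose that $L''(t_0)=L(t_0)$. Then $\cR(t_0)=0$ by Theorem~\ref{main}, and the section $t=t_0$ is round by Lemma~\ref{lem:round}. Along this section $\rho_\theta=0$ and $A(\nu,\tau)=0$, so \eqref{mixed} becomes
\begin{equation}\label{parallel}
X_{t\theta}=\beta X_\theta,\qquad \beta=\rho_t/\rho.
\end{equation}
There we also have $\langle X_\theta,X_{\theta\theta}\rangle=0$ and $X_{\theta\theta\theta}=-X_\theta$. Therefore
\[
0=\partial_\theta^2\langle X_t,X_\theta\rangle
=\langle X_{t\theta\theta},X_\theta\rangle+2\langle X_{t\theta},X_{\theta\theta}\rangle+\langle X_t,X_{\theta\theta\theta}\rangle
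=\beta_\theta\rho^2.
\]
So $\beta$ is constant along the section, and \eqref{parallel} gives $Y_t=\beta Y=0$ there. The holomorphic map $Y_t-iY_\theta$ thus vanishes on a circle, and hence everywhere. It follows that $Y\equiv0$, and Lemma~\ref{lem:models} applies. For $X_{a,b,c}$, condition \eqref{parallel} says that $(a\sinh t,b\cosh t)$ is a multiple of $(a\cosh t,b\sinh t)$ for some $t$. The determinant of these two vectors is $-ab$, so $b=0$. Only the planar and catenoidal models remain.

For these models $L$ equals $2\pi e^t$ or $2\pi a\cosh t$, so $L''\equiv L$. This identity is preserved by \eqref{reparam}, which proves the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid2}]
If equality holds at $t_1<t_2$, then both sections are round by Lemma~\ref{lem:round}, so $Y$ vanishes on them. By the maximum principle $Y$ vanishes on $[t_1,t_2]\times\Sone$, and by real analyticity it vanishes everywhere. Lemma~\ref{lem:models} now shows that $X$ is a one-to-one parametrization of a model annulus.

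Conversely, by \eqref{reparam} every section of such a parametrization is round. Lemma~\ref{lem:round} then gives equality on all of $I$.
\end{proof}

\begin{rmk}
The proof also bounds the deviation of a section from constant speed. We have $\int\rho^2=L^2/2\pi+\int(\rho-L/2\pi)^2$. Using this in place of the first step of \eqref{chain}, we obtain
\[
L''-\cR\geq\frac{4\pi^2}{L^3}\Bigl(\int_0^{2\pi}\rho^2\,d\theta\Bigr)^2
\geq L+\frac{4\pi}{L}\int_0^{2\pi}\Bigl(\rho-\frac{L}{2\pi}\Bigr)^2d\theta.
\]
The oval inequality \cite{Suragan}, with $\rho$ as test function, gives the stronger bound $L''-\cR\geq4\pi^2L^{-2}\int_0^{2\pi}\rho^3\,d\theta$. Our argument does not reprove that bound.
\end{rmk}

\end{document}
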